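\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The Price of Redundancy: Tight Bounds for Fault-Tolerant Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Fault-Tolerant Matroid Bases}
\institute{}
\maketitle

\begin{abstract}
Consider a rank-\(r\) matroid, given by an independence oracle, whose \(n\) elements have
nonnegative costs and are each either safe or vulnerable. We want a cheapest set that still
spans when any \(k\) of its vulnerable elements are lost. Kundu, Nandi, and Saurabh (2026)
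solved this problem in \(2^{\Oh((r+k)^4)}n^{\Oh(1)}\) time. We give a deterministic algorithm
with running time
\[
  \binom{r+k}{k}^{\Oh(r(r+k))}n^{\Oh(1)}\le 2^{\Oh((r+k)^3)}n^{\Oh(1)}.
\]
It also matches or improves their bound for linear matroids over arbitrary fields, without
using a representation. The algorithm explores a search tree, whose size we bound by an
entropy argument.

We then show that the exponent is optimal, up to a constant factor, throughout the range
\(r\ge3\), \(k\ge2\). The lower bound is unconditional for \(k=\Oh(r)\) and uses the
Exponential Time Hypothesis for larger \(k\). In particular, no oracle algorithm runs in
\(2^{o((r+k)^3)}n^{\Oh(1)}\) time, even for unit costs and no safe elements. For \(k=1\), our
upper and lower exponents differ by a factor of \(\Oh(\log r)\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

A network should remain connected when a few links break, and stored data should remain
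recoverable when a few servers go offline. Both are spanning requirements in a matroid,
graphic in the first case and linear in the second. A basis meets the requirement only as long
as nothing fails, so one has to buy extra elements and would like to pay as little as possible
for them.

Bentert, Fomin, Golovach, and Morelle~\cite{bfgm} formalized this task as
\textsc{Fault-Tolerant Basis}: find a smallest set that spans a given rank-\(r\) matroid after
the loss of any \(k\) of its elements. They solved it in \((kr)^{\Oh(kr^4)}n^{\Oh(1)}\) time
with an independence oracle. Kundu, Nandi, and Saurabh~\cite{kns} allowed costs and elements
that never fail. Their main theorem gives the running time
\begin{equation}\label{eq:previous}
  2^{\Oh\left(b\log b+br\log\binom{r+k-1}{k}\right)}n^{\Oh(1)},\qquad b=(k+1)r,
\end{equation}
whose exponent is quartic when \(k=r\). For explicitly represented linear matroids, they gave
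a second algorithm, which uses \(2^{\Oh(kr(r+k)\log(r+1))}n^{\Oh(1)}\) field operations. To our
knowledge, these are the best bounds so far. They suggest two questions.
\begin{itemize}
  \item \textbf{Faster search.} The oracle algorithm ends by trying all subsets of size at
  most \((k+1)r\) of a bounded core. Can this enumeration be avoided without a linear
  representation?
  \item \textbf{The optimal exponent.} What is the best possible dependence on \(r\) and \(k\)?
\end{itemize}
We answer the first question, and we answer the second for \(r\ge3\) and \(k\ge2\).

\subsection{Our Results and Tools}\label{sec:results}

An instance of \textsc{Weighted Nonuniform Fault-Tolerant Basis} is a rank-\(r\) matroid \(M\)
on an \(n\)-element set \(E\), a cost function \(w:E\to\mathbb Z_{\ge0}\), a partition of \(E\)
into a set \(S\) of safe elements and a set \(V\) of vulnerable elements, and a failure budget
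\(k\). A set \(B\subseteq E\) is \emph{feasible} if
\[
  \rank(B\setminus F)=r\qquad\text{for all }F\subseteq B\cap V\text{ with }|F|\le k.
\]
We must return a feasible set of minimum cost or report that there is none.
\textsc{Fault-Tolerant Basis} is the case of unit costs and \(S=\emptyset\). The greedy
algorithm handles \(k=0\), and \(r=0\) is trivial, so we assume \(r,k\ge1\). Throughout, we write
\[
  T=\binom{r+k}{k},\qquad \Psi=\Psi(r,k)=r(r+k)\log T.
\]

\begin{theorem}\label{thm:algorithm}
\textup{\textsc{Weighted Nonuniform Fault-Tolerant Basis}} has a deterministic
independence-oracle algorithm with running time
\[
  2^{\Oh(\Psi)}n^{\Oh(1)}=\binom{r+k}{k}^{\Oh(r(r+k))}n^{\Oh(1)}.
\]
This is at most \(2^{\Oh((r+k)^3)}n^{\Oh(1)}\).
\end{theorem}

For \(r\ge2\), the exponent in~\eqref{eq:previous} is of order \(kr^2\log T\).
Theorem~\ref{thm:algorithm} divides it by \(\Theta(\min\{r,k\})\). Since \(T\le(r+1)^k\), the
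theorem also extends the linear-matroid bound of~\cite{kns} to all matroids.
Table~\ref{tab:comparison} compares the bounds in three regimes.

\begin{table}[ht]
\centering
\caption{Running-time exponents, up to constant factors. Each entry of the last row is optimal
in the oracle model, the last one assuming ETH.}
\label{tab:comparison}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
 & \(k=\sqrt r\) & \(k=r\) & \(k=r^2\)\\
\midrule
Oracle, unweighted~\cite{bfgm} & \(r^{4.5}\log r\) & \(r^5\log r\) & \(r^6\log r\)\\
Oracle~\cite{kns} & \(r^{3}\log r\) & \(r^4\) & \(r^5\log r\)\\
Linear representation~\cite{kns} & \(r^{2.5}\log r\) & \(r^3\log r\) & \(r^5\log r\)\\
Oracle, Theorem~\ref{thm:algorithm} & \(r^{2.5}\log r\) & \(r^3\) & \(r^4\log r\)\\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent\textbf{Overview of the algorithm.}
We select elements in order of cost. By an exchange argument from~\cite{kns}, each element
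\(x\) of a suitable optimum comes with at most \(T\) hyperplanes that avoid \(x\) and cover all
its cheaper alternatives. This leaves \(T^{\Oh(r)}\) candidates for the next element. A solution
may have \((k+1)r\) elements, so multiplying these bounds only recovers~\eqref{eq:previous}.

We recompute the candidates for each partial selection \(P\), using only flats that miss at most
\(k\) elements of \(P\). Individual lists can still be long, but we show that they cannot be long
too often. A large set of candidates contains a long \emph{ladder}, a sequence in which each
term is separated from its predecessors by such a flat. If the flat also contains all but
\(Z\) of the ladders from earlier steps, then a \(1/\Oh(Z+1)\) fraction of all ladder terms is
independent. The total length of the ladders is then \(\Oh(r(Z+1))\).

The difficulty is that these flats contain most of the earlier \emph{selected} elements, but
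need not contain the alternatives to them. In the analysis, we therefore split each list into
\emph{balanced} parts: a flat that does not contain a part misses at least half of it. Naming
a part costs only \(2r\) bits of entropy. On a random branch of the tree, balance gives
\(\Ex Z=\Oh(r+k)\), and the bound \(T^{\Oh(r(r+k))}\) follows.

\subsection{Matching Lower Bounds}\label{sec:lower-intro}

Our first lower bound counts oracle queries and needs no complexity assumption.

\begin{theorem}\label{thm:queries}
There are constants \(c>0\) and \(r_0\) with the following property. For all \(r\ge r_0\) and
\(k\ge1\), there is a family of instances with rank \(r\), failure budget \(k\), and
\(n\le T^{\Oh(r)}\) elements on which every algorithm with success probability at least \(2/3\)
needs, in the worst case, at least
\[
  T^{cr^2}\text{ queries if }k\ge2,\qquad\text{and}\qquad 2^{cr^2}\text{ queries if }k=1.
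\]
For \(k\ne2\), the instances have unit costs and no safe elements.
\end{theorem}

If \(k\le32r\), then \(\Psi\le33r^2\log T\). Theorem~\ref{thm:queries} therefore excludes
running time \(2^{o(\Psi)}n^{\Oh(1)}\) on every infinite set of pairs \((r,k)\) with
\(2\le k\le32r\). The choice \(k=r\) settles the combined parameter.

\begin{corollary}\label{cor:cubic}
In the independence-oracle model, \textup{\textsc{Fault-Tolerant Basis}} and its weighted
nonuniform version can be solved in \(2^{\Oh((r+k)^3)}n^{\Oh(1)}\) time, and neither can be
solved in \(2^{o((r+k)^3)}n^{\Oh(1)}\) time.
\end{corollary}

When \(k\) is much larger than \(r\), queries alone cannot account for the running time. Indeed,
the construction in~\cite[Section~3]{kns} uses \(nT^{\Oh(r^2)}\) queries to find a set of
\(T^{\Oh(r)}\) elements that contains an optimum, and \(T^{\Oh(r^2)}\) further queries reveal the
restriction to that set. In this range we use the Exponential Time Hypothesis (ETH).

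\begin{theorem}\label{thm:eth}
Let \(r(k)\) be a polynomial-time computable integer function such that
\(3\le r(k)\le k/32\) for all large \(k\) and \(r(k+1)=\Oh(r(k))\). Unless ETH fails, no
deterministic oracle algorithm solves \textup{\textsc{Fault-Tolerant Basis}} in
\(2^{o(\Psi)}n^{\Oh(1)}\) time on the instances with \(r=r(k)\).
\end{theorem}

For example, the optimal exponent for each fixed rank \(r\ge3\) is \(\Theta(k\log k)\). The
condition \(r\ge3\) is necessary, because \textsc{Fault-Tolerant Basis} is polynomial-time
solvable in rank at most two~\cite{bfgm}. We do not determine the optimal exponent for \(k=1\);
it lies between \(\Omega(r^2)\) and \(\Oh(r^2\log r)\).

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{kns}. From it we take the size bound \((k+1)r\), which originates
in~\cite{bfgm}, and the description and count of the hyperplanes that obstruct an exchange.
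Lemma~\ref{lem:canonical} reproves these facts in the form we need. The recursion that bounds a
single candidate list is the one behind their flat-avoidance representatives. Related covering
questions for flats are studied by Dao, Dhar, {\L}aba, and Lund~\cite{ddll}. The new step is the
bound on the whole search tree. Its proof uses sampling in the style of Clarkson and
Shor~\cite{cs}, and our balanced partitions resemble the density-restoring partitions of
G\"o\"os, Pitassi, and Watson~\cite{gpw}.

Hiding a solution in a single circuit-hyperplane goes back to Lov\'asz~\cite{lovasz} and to
Jensen and Korte~\cite{jk}. Doron-Arad, Kulik, and Shachnai~\cite{dks1,dks2} combined this idea
with sum constraints in their lower bounds for exact-weight bases and for the intersection of
three matroids. There the sums are enforced by a separate linear constraint or by further
matroids. Here one matroid must both hide the solution and enforce the sums, and it does the
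latter through its failure sets.

For point sets in the plane, the problem is closely tied to finding many points in general
position, which was studied by Froese, Kanj, Nichterlein, and Niedermeier~\cite{fknn}. Our hard
instances are not claimed to be representable, so our lower bounds do not apply to that problem
or to other explicitly represented linear matroids.

\smallskip\noindent\textit{Organization.}
Section~\ref{sec:preliminaries} fixes notation. Theorems~\ref{thm:algorithm},
\ref{thm:queries}, and~\ref{thm:eth} are proved in Sections~\ref{sec:algorithm},
\ref{sec:queries}, and~\ref{sec:eth}, respectively.

\section{Preliminaries}\label{sec:preliminaries}

We write \([a]=\{1,\dots,a\}\), \(X+e=X\cup\{e\}\), and \(X-e=X\setminus\{e\}\). Logarithms are
binary. For integers \(1\le x\le y\), the standard binomial estimates give
\begin{equation}\label{eq:binomial}
  (1+y/x)^x\le\binom{x+y}{x}\le\bigl(3(1+y/x)\bigr)^x.
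\end{equation}
Hence \(\log T\ge\min\{r,k\}\), and changing \(r\) and \(k\) by constant factors changes
\(\log T\) and \(\Psi\) by constant factors. Also, \(\max\{r,k\}<T\le2^{r+k}\).

\smallskip\noindent\textbf{Matroid terminology.}
We follow Oxley~\cite{oxley} and use two standard constructions from that book. First, if \(H\)
is both a circuit and a hyperplane, then adding \(H\) to the independent sets gives a matroid;
this is \emph{relaxation}. Second, for two matroids, the unions of an independent set of the
first with an independent set of the second are the independent sets of a matroid; this is
\emph{matroid union}.

\smallskip\noindent\textbf{Flats as failure obstructions.}
A flat \(L\) \emph{threatens} a set \(P\subseteq E\) if
\[
  L\ne E,\qquad P\setminus L\subseteq V,\qquad |P\setminus L|\le k.
\]
A set is feasible exactly when no flat threatens it: the closure of a nonspanning survivor set
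is a threatening flat, and a threatening flat \(L\) gives the fatal failure \(P\setminus L\).
If \(L\) threatens \(P\), then it threatens every subset of \(P\). Moreover, \(\cl(L\cap X)\)
threatens \(P\) for every \(X\supseteq P\). The \emph{type} of an element is safe or vulnerable.

\smallskip\noindent\textbf{Uniform sets.}
For a fixed \(k\), a \emph{uniform set} of a matroid of rank \(\rho\ge1\) is a set of \(\rho+k\)
elements all of whose \(\rho\)-subsets are bases. If \(S=\emptyset\), every feasible set has at
least \(\rho+k\) elements, and the feasible sets of that size are precisely the uniform sets.
An algorithm for \textsc{Fault-Tolerant Basis} thus decides whether a uniform set exists.

\smallskip\noindent\textbf{Entropy.}
We denote Shannon entropy by \(\Ent\). We use the chain rule and the fact that a variable with
at most \(m\) values has entropy at most \(\log m\).

\smallskip\noindent\textbf{Computational conventions.}
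Running times count independence queries and elementary operations, including additions and
comparisons of costs. We use the following consequence of ETH, which follows from
sparsification~\cite{ipz} and the occurrence reduction of~\cite{tovey}. Call a CNF formula
\emph{sparse} if each clause has at most three literals and each variable occurs in at most
three clauses. Under ETH, satisfiability of sparse formulas with \(m\) clauses cannot be decided
in \(2^{o(m)}\) time.

\section{A faster algorithm for oracle matroids}\label{sec:algorithm}

The proof of Theorem~\ref{thm:algorithm} has four steps. First, we encode threatening flats by
short binary words. Second, we choose a canonical optimum and describe why its elements cannot
be exchanged for cheaper ones. Third, we turn this description into candidate lists, which
define a search tree containing the optimum. Fourth, we count the nodes of that tree.

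Fix a linear order \(<\) on \(E\) along which costs are nondecreasing, and put \(b=(k+1)r\).

\subsection{Following a flat along a selection}\label{sec:traces}

Let \(\Sigma\) be the set of binary words with \(r-1\) ones and \(k\) zeros, so that
\(|\Sigma|\le T\). Let \(x_1,\dots,x_\ell\) be distinct elements, and put
\(P_i=\{x_1,\dots,x_i\}\). Each \(\sigma\in\Sigma\) defines flats
\(L^\sigma_0,\dots,L^\sigma_\ell\) as follows. Start with \(L_0^\sigma=\cl(\emptyset)\), and call
step \(i\) an \emph{exit} if \(x_i\notin L^\sigma_{i-1}\).
\begin{itemize}
  \item If step \(i\) is not an exit, put \(L_i^\sigma=L_{i-1}^\sigma\).
  \item If it is the \(h\)th exit and \(h<r+k\), put \(L_i^\sigma=\cl(L_{i-1}^\sigma+x_i)\)
  when \(\sigma_h=1\), and \(L_i^\sigma=L_{i-1}^\sigma\) when \(\sigma_h=0\).
  \item If it is the \((r+k)\)th exit, put \(L_i^\sigma=E\).
\end{itemize}
There are at most \(r+k\) exits, and \(L_i^\sigma\) depends only on \(\sigma\) and
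\(x_1,\dots,x_i\).

\begin{lemma}\label{lem:trace}
If a flat \(L\) threatens \(P_i\), then some \(\sigma\in\Sigma\) satisfies
\(L_j^\sigma=\cl(L\cap P_j)\) for all \(0\le j\le i\).
\end{lemma}

\begin{proof}
Go through \(j=1,\dots,i\). Whenever \(x_j\notin\cl(L\cap P_{j-1})\), write a one if
\(x_j\in L\) and a zero otherwise. Each one marks an increase of \(\rank(L\cap P_j)\), so there
are at most \(r-1\) ones. There are \(|P_i\setminus L|\le k\) zeros. Append letters to obtain a
word \(\sigma\in\Sigma\). The equality follows by induction on \(j\).
\qed
\end{proof}

\subsection{A canonical optimum}\label{sec:canonical}

Number the elements \(1,\dots,n\) in the order \(<\). An optimum is \emph{canonical} if the sum
of the numbers of its elements is smallest among all optima. The content of the next lemma is
due to~\cite[Sections~3.1--3.3]{kns}.

\begin{lemma}\label{lem:canonical}
Let \(B\) be a canonical optimum. Then \(|B|\le b\). For each \(x\in B\), the family
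\(\mathcal H\) of flats that threaten \(B-x\) satisfies \(1\le|\mathcal H|\le T\). No member of
\(\mathcal H\) contains \(x\), and every \(y\notin B\) that precedes \(x\) and has the same type
lies in some member of \(\mathcal H\).
\end{lemma}

\begin{proof}
No proper subset of \(B\) is feasible, because costs are nonnegative and \(B\) is canonical.
Remove from \(B\) a maximal independent subset, and repeat this until \(k+1\) layers have been
removed. Any failure leaves some layer intact, and that layer spans all elements of \(B\)
outside the layers. The union of the layers is therefore feasible. It must equal \(B\), so
\(|B|\le b\).

Put \(Y=B-x\). Since \(Y\) is infeasible, \(\mathcal H\ne\emptyset\). Let \(L\in\mathcal H\).
Then \(x\notin L\), as otherwise \(L\) would threaten \(B\). The set \((L\cap Y)+x\) arises from
\(B\) by the allowed failure \(Y\setminus L\), so it spans. Hence \(L\cap Y\) has rank at least
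\(r-1\), and \(L\ne E\) gives \(L=\cl(L\cap Y)\). Lemma~\ref{lem:trace}, applied to an ordering
of \(Y\), now shows that \(|\mathcal H|\le|\Sigma|\le T\).

Finally, let \(y\) be as in the statement. Since \(B\) is canonical, \(Y+y\) is infeasible. Let
\(L\) threaten \(Y+y\); then \(L\in\mathcal H\). Suppose that \(y\notin L\). Then \(y\) is
vulnerable, hence so is \(x\), and
\(|B\setminus L|\le|Y\setminus L|+1=|(Y+y)\setminus L|\le k\). Thus \(L\) threatens \(B\), a
contradiction.
\qed
\end{proof}

\subsection{Candidate lists and ladders}\label{sec:lists}

Put \(\tau=T^4\). For a set \(P\subseteq E\), we build one list for each type. Start with
\(A=\emptyset\), and scan in increasing order the elements \(x\) of that type that come after all
elements of \(P\). For each of them, do the following.
\begin{enumerate}
  \item Let \(\mathcal F\) consist of the flats that are spanned by a subset of \(P\cup A\),
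  threaten \(P\), and do not contain \(x\). If \(\mathcal F=\emptyset\), discard \(x\).
  \item Otherwise, perform \(\tau\) greedy rounds, each choosing a member of \(\mathcal F\) that
  covers as many uncovered elements of \(A\) as possible. If all of \(A\) is covered, add \(x\)
  to \(A\). If not, discard \(x\).
\end{enumerate}
Let \(A(P)\) be the union of the two final lists. The \emph{search tree} has root \(\emptyset\).
A node \(P\) with \(|P|<b\) has the children \(P+x\) for \(x\in A(P)\), and nodes of size \(b\)
have no children.

\begin{definition}\label{def:ladder}
A \emph{\(P\)-ladder} of length \(s\) is a sequence \(y_1,\dots,y_s\) such that, for each
\(h\in[s]\), some flat threatening \(P\) contains \(y_1,\dots,y_{h-1}\) but not \(y_h\).
\end{definition}

The terms of a ladder are independent, so \(s\le r\).

\begin{lemma}\label{lem:ladder}
Every nonempty \(D\subseteq A(P)\) contains a \(P\)-ladder whose length \(s\) satisfies
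\(|D|\le(\tau+1)^s\). In particular, \(|A(P)|\le(\tau+1)^r\).
\end{lemma}

\begin{proof}
First suppose that \(D\) lies in one list. We prove the stronger bound
\(|D|\le(\tau+1)^{s-1}\) by induction on \(|D|\). Let \(y\) be the last element of \(D\). When
\(y\) was added, the algorithm found between one and \(\tau\) flats that threaten \(P\), avoid
\(y\), and cover \(D-y\). If \(|D|=1\), then \(y\) alone is a ladder. Otherwise, one of these
flats contains a nonempty set \(D'\subseteq D-y\) with
\(|D|\le\tau|D'|+1\le(\tau+1)|D'|\). Append \(y\) to the ladder obtained inductively in \(D'\).

In general, at least half of \(D\) lies in one list, and \(2\le\tau+1\).
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Every canonical optimum is a node of the search tree.
\end{lemma}

\begin{proof}
Let \(B\) be a canonical optimum, let \(x\in B\), and put \(P=\{y\in B:y<x\}\). Since
\(|B|\le b\), it suffices to show that \(x\in A(P)\).

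Let \(A\) be the current list when \(x\) is scanned. Its elements have the type of \(x\), come
after \(P\), and precede \(x\), so they lie outside \(B\). They are therefore covered by the
family \(\mathcal H\) of Lemma~\ref{lem:canonical}. For each \(L\in\mathcal H\), the flat
\(\cl(L\cap(P\cup A))\) belongs to \(\mathcal F\). Thus \(\mathcal F\ne\emptyset\), and at most
\(T\) of its members cover \(A\). Each greedy round consequently covers at least a \(1/T\)
fraction of the uncovered elements. The number left after \(\tau\) rounds is at most
\[
  |A|(1-1/T)^\tau\le(T^4+1)^r\exp(-T^3)<1,
\]
because \(r<T\) and \(\ln(T^4+1)<T^2\). Hence \(x\) is added.
\qed
\end{proof}

\subsection{Counting the nodes}\label{sec:counting}

The objects in this subsection belong to the analysis only; the algorithm does not compute
them. Let \(\mu\) be a probability distribution on \(E\). A nonempty subset \(D\) of its support
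is \emph{balanced} if every flat \(L\) satisfies
\[
  D\subseteq L\qquad\text{or}\qquad\mu(D\cap L)\le\mu(D)/2.
\]

\begin{lemma}\label{lem:balanced}
The support \(A\) of \(\mu\) has a partition into balanced sets such that the part containing a
\(\mu\)-random element has entropy at most \(2\rank(A)\).
\end{lemma}

\begin{proof}
We use induction on \(|A|\). If \(A\) is balanced, take a single part. Otherwise, some flat
\(L\) has \(A\nsubseteq L\) and \(p=\mu(L)>1/2\). Write \(\rho=\rank(A)\). Since \(L\) is a flat
not containing \(A\), we have \(\rank(A\cap L)\le\rho-1\).

Partition \(A\cap L\) and \(A\setminus L\) inductively, using the two conditional distributions.
Conditioning only rescales \(\mu\) inside a part, so all parts are balanced for \(\mu\). By the
chain rule, the entropy of the part is at most
\[
  1+p\cdot2(\rho-1)+(1-p)\cdot2\rho=2\rho+1-2p\le2\rho,
\]
as required.
\qed
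\end{proof}

The next lemma bounds the total length of several ladders whose separating flats contain most
of the earlier ladders.

\begin{lemma}\label{lem:sampling}
Let \(Y_1,\dots,Y_\ell\) be sequences of elements of a rank-\(r\) matroid, and let \(Z\ge0\) be
an integer. Suppose that each term \(y\) of each \(Y_i\) is avoided by a flat that contains the
earlier terms of \(Y_i\) and contains \(Y_j\) for all but at most \(Z\) indices \(j<i\). Then the
total length of the sequences is at most \(3r(Z+1)\).
\end{lemma}

\begin{proof}
Keep each sequence independently with probability \(p=1/(Z+1)\), and concatenate the kept
sequences in order. Call a term of the concatenation \emph{new} if its predecessors do not span
it. At most \(r\) terms are new. A term \(y\) of \(Y_i\) is new whenever \(Y_i\) is kept and its
at most \(Z\) exceptional sequences are not, since its flat then contains all its predecessors.
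This event has probability at least \(p(1-p)^Z\ge p/3\). Taking expectations proves the bound.
\qed
\end{proof}

\begin{lemma}\label{lem:tree}
The search tree has \(2^{\Oh(\Psi)}\) nodes.
\end{lemma}

\begin{proof}
Fix a depth \(\ell\le b\) at which the tree has \(m\ge1\) nodes. Choose one of them uniformly at
random. Let \(x_1<\dots<x_\ell\) be its elements, and put \(P_i=\{x_1,\dots,x_i\}\).

\smallskip\noindent\textbf{Splitting the entropy.}
For every possible value \(P\) of \(P_{i-1}\), consider the conditional distribution of \(x_i\)
given \(P_{i-1}=P\). Its support lies in \(A(P)\). Fix a partition of this support as in
Lemma~\ref{lem:balanced}, and fix a \(P\)-ladder in each part as in Lemma~\ref{lem:ladder}. Let
\(D_i\) be the part containing \(x_i\), let \(Y_i\) be its ladder, and let \(s_i\) be the length
of \(Y_i\). The pair \((P_{i-1},x_i)\) determines \(D_i\), so the chain rule gives
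\begin{equation}\label{eq:entropy}
\begin{aligned}
  \log m&=\sum_{i=1}^{\ell}\bigl(\Ent(D_i\mid P_{i-1})+\Ent(x_i\mid P_{i-1},D_i)\bigr)\\
  &\le2rb+\log(\tau+1)\cdot\Ex\sum_{i=1}^{\ell}s_i.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{The ladders on one branch.}
Using the flats defined in Section~\ref{sec:traces} for \(x_1,\dots,x_\ell\), put
\[
  Z_\sigma=\bigl|\{i\in[\ell]:D_i\nsubseteq L^\sigma_{i-1}\}\bigr|,\qquad
  Z=\max_{\sigma\in\Sigma}Z_\sigma.
\]
Fix an outcome and a term \(y\) of \(Y_i\). Some flat \(L\) threatens \(P_{i-1}\), avoids \(y\),
and contains the earlier terms of \(Y_i\). By Lemma~\ref{lem:trace}, there is a word \(\sigma\)
with \(L^\sigma_{j-1}\subseteq L\) for all \(j\le i\). Thus \(L\) contains \(D_j\), and hence
\(Y_j\), for all but at most \(Z_\sigma\le Z\) indices \(j<i\). By Lemma~\ref{lem:sampling},
every outcome satisfies
\begin{equation}\label{eq:ladders}
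  \sum_{i=1}^{\ell}s_i\le3r(Z+1).
\end{equation}

\smallskip\noindent\textbf{The expectation of \(Z\).}
Fix \(\sigma\in\Sigma\), and let \(R_\sigma\le r+k\) be its number of exits. Define
\[
  \xi_i=
  \begin{cases}
    1&\text{if }D_i\subseteq L^\sigma_{i-1},\\
    3/2&\text{if }D_i\nsubseteq L^\sigma_{i-1}\text{ and }x_i\in L^\sigma_{i-1},\\
    1/2&\text{if }x_i\notin L^\sigma_{i-1}.
  \end{cases}
\]
The cases are disjoint because \(x_i\in D_i\), and
\(\prod_i\xi_i=(3/2)^{Z_\sigma}3^{-R_\sigma}\). Condition on \(P_{i-1}\) and \(D_i\). This fixes
\(\xi_1,\dots,\xi_{i-1}\) and \(L^\sigma_{i-1}\). If \(D_i\nsubseteq L^\sigma_{i-1}\), then
\(x_i\in L^\sigma_{i-1}\) has conditional probability at most \(1/2\), since \(D_i\) is balanced.
The conditional expectation of \(\xi_i\) is therefore always at most one. It follows that
\(\Ex\prod_i\xi_i\le1\), and hence \(\Ex(3/2)^{Z_\sigma}\le3^{r+k}\).

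Summing over the at most \(2^{r+k}\) words gives \(\Ex(3/2)^Z\le6^{r+k}\). By Jensen's
inequality, \(\Ex Z\le(r+k)\log_{3/2}6<4.5(r+k)\). Since \(r+k\ge2\), we obtain
\(\Ex(Z+1)\le5(r+k)\).

\smallskip\noindent\textbf{Combining the bounds.}
Equations~\eqref{eq:entropy} and~\eqref{eq:ladders} now yield
\[
  \log m\le2r^2(k+1)+15r(r+k)\log(T^4+1).
\]
The second term is \(\Oh(\Psi)\). So is the first, because
\(rk\le(r+k)\min\{r,k\}\le(r+k)\log T\). There are only \(b+1\le T^2\) depths.
\qed
\end{proof}

\subsection{Searching the tree}\label{sec:search}

\begin{proof}[of Theorem~\ref{thm:algorithm}]
Sort the elements by cost and traverse the search tree. Test each node for feasibility. Return
a cheapest feasible node, or report infeasibility if there is none. This is correct by
Lemma~\ref{lem:complete}.

A node \(P\) is infeasible exactly when it is threatened by the closure of fewer than \(r\) of
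its elements. There are at most \((b+1)^r\) such closures to try. While the lists of \(P\) are
built, Lemma~\ref{lem:ladder} gives \(|P\cup A|\le b+(\tau+1)^r=T^{\Oh(r)}\). To process an
element \(x\), enumerate the \(T^{\Oh(r^2)}\) subsets of \(P\cup A\) of size less than \(r\), and
use the oracle to intersect their closures with \((P\cup A)+x\). These intersections suffice
to identify \(\mathcal F\) and to perform the greedy rounds. Each node therefore takes
\(nT^{\Oh(r^2)}\) time. Lemma~\ref{lem:tree} gives a total of \(2^{\Oh(\Psi)}n\) operations after
sorting. Finally, \(\log T\le r+k\) implies \(\Psi\le(r+k)^3\).
\qed
\end{proof}

\section{Unconditional query lower bounds}\label{sec:queries}

We construct instances that have no cheap solution, but acquire one when any one of many
dependent sets is declared independent. Call a dependent \(\rho\)-element set \(H\) of a
rank-\(\rho\) matroid \(M\) a \emph{switch} if adding \(H\) to the independent sets gives a
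matroid, which we denote by \(M_H\). By relaxation, every circuit-hyperplane is a switch.

In each construction, a potential solution chooses the rows of a matrix. If some column has a
nonzero sum, an ordinary failure defeats the solution. If all column sums vanish, the only
remaining obstruction is a switch specific to that matrix.

\subsection{Two matroid constructions}\label{sec:tools}

The first construction makes prescribed flats nonspanning. It is a simple case of Crapo's
erections~\cite{crapo}, and we verify it directly.

\begin{lemma}\label{lem:impose}
Let \(N\) be a matroid, let \(\rho\ge2\), and let \(\mathcal H\) be a family of flats of \(N\)
such that \(\rank_N(H\cap H')\le\rho-2\) for distinct \(H,H'\in\mathcal H\). Consider the
independent sets of \(N\) that either have fewer than \(\rho\) elements, or have exactly \(\rho\)
elements and lie in no member of \(\mathcal H\). They are the independent sets of a matroid
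\(N[\rho,\mathcal H]\).
\end{lemma}

\begin{proof}
The family is closed under taking subsets. Let \(I,J\) belong to it, with \(|I|<|J|\). If
\(|I|\le\rho-2\), or if \(I\) lies in no member of \(\mathcal H\), any augmentation of \(I\) from
\(J\) in \(N\) works. Otherwise, \(|I|=\rho-1\), \(|J|=\rho\), and \(I\subseteq H\) for some
\(H\in\mathcal H\). The intersection condition makes \(H\) unique. Choose \(e\in J\setminus H\).
Since \(H\) is a flat, \(I+e\) is independent in \(N\). By uniqueness of \(H\), it lies in no
member of \(\mathcal H\).
\qed
\end{proof}

The second construction forces prescribed elements into the solution without using costs.

\begin{lemma}\label{lem:force}
Let \(M\) be a matroid on \(E\) of rank \(\rho\ge1\), let \(\Phi\subseteq E\) satisfy
\(k\le|\Phi|\le\rho+k\), and let \(r\ge2\rho+1\). There is a rank-\(r\) matroid \(M^+\), with
\(r-\rho\) additional elements, that has a uniform set if and only if \(M\) has a uniform set
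containing \(\Phi\). Whether a set \(I\) is independent in \(M^+\) depends on \(M\) only through
the restriction \(M|(I\cap E)\).
\end{lemma}

\begin{proof}
Let \(F\subseteq E\) have \(k\) elements, and let \(z\) be a new element. Let \(M'\) be the union
of \(M\) with the rank-one uniform matroid on \(F+z\). Its bases are the sets \(J+e\), where
\(J\) is a basis of \(M\) and \(e\in(F+z)\setminus J\). We claim that the uniform sets of \(M'\)
are exactly the sets \(B+z\), where \(B\supseteq F\) is a uniform set of \(M\).

Every basis of \(M'\) meets \(F+z\). A uniform set of \(M'\) remains spanning after any \(k\)
deletions, so it contains all \(k+1\) elements of \(F+z\). Write it as \(B+z\). For each
\(\rho\)-subset \(J\) of \(B\), the set \(J+z\) is a basis of \(M'\), so \(J\) is a basis of
\(M\). Conversely, let \(B\supseteq F\) be uniform in \(M\). A \((\rho+1)\)-subset of \(B+z\)
omits only \(k\) elements, so it meets \(F+z\). Remove \(z\) if it is present, and an element of
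\(F\) otherwise. What remains is a basis of \(M\). This proves the claim.

Since \((r-\rho)k\ge(\rho+1)k\ge|\Phi|\), we can cover \(\Phi\) by \(r-\rho\) of its
\(k\)-subsets, allowing repetitions. Apply the construction to these subsets in turn. The last
assertion is immediate from the definition of matroid union.
\qed
\end{proof}

\subsection{Three or more failures}\label{sec:three}

With three or more failures, there are enough failure sets to give each column and each nonzero
sum its own test.

\begin{lemma}\label{lem:three}
Let \(k\ge3\) and \(\rho\ge8\), and put
\[
  d=\lfloor\rho/4\rfloor,\qquad\Lambda=\binom{\rho-2d+k-1}{k-1},\qquad q=\lfloor\Lambda/d\rfloor.
\]
There is a rank-\(\rho\) matroid \(M\) whose ground set consists of a set \(\Phi\) of size
\(\rho+k-d\) and \(dq^d\) further elements, with the following properties. No uniform set of
\(M\) contains \(\Phi\). There are \(q^{d(d-1)}\) switches \(H\) such that some uniform set of
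\(M_H\) contains \(\Phi\).
\end{lemma}

\begin{proof}
\textbf{The underlying linear matroid.}
For \(u\in\{0,\dots,q-1\}^d\), define the extra coordinate \(u_0=\sum_{j=1}^du_jq^j\), which
determines \(u\). Take a rational vector space with basis \(e_1,\dots,e_d,f_0,\dots,f_d\). Let
\(N_0\) be the matroid of the vectors \(f_0,\dots,f_d\) and
\[
  x_{i,u}=e_i+\sum_{j=0}^du_jf_j\qquad\bigl(i\in[d],\ u\in\{0,\dots,q-1\}^d\bigr).
\]
The elements with first index \(i\) form \emph{class \(i\)}. Let \(N\) be the direct sum of
\(N_0\) and the free matroid on a set \(C\) of size \(\rho+k-2d-1\). Put
\(\Phi=C\cup\{f_0,\dots,f_d\}\). For each tuple \(U=(u^1,\dots,u^d)\), the set
\[
  B_U=\Phi\cup\{x_{i,u^i}:i\in[d]\}
\]
is a basis of \(N\), of size \(\rho+k\). For \(j\in[d]\), let
\(\gamma_j(U)=\sum_iu^i_j\bmod q\). Call \(U\) \emph{zero-sum} if all these values are zero.
There are \(q^{d(d-1)}\) zero-sum tuples, and any two differ in at least two entries \(u^i\).

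\smallskip\noindent\textbf{The imposed flats.}
Choose pairwise distinct \((k-1)\)-subsets \(F_0\) and \(F_{j,\gamma}\) of \(C\), for
\(j\in[d]\) and \(\gamma\in[q-1]\). This is possible because \(1+d(q-1)\le\Lambda\). A
\emph{test} is a pair \((U,j)\) of one of two kinds:
\begin{itemize}
  \item \(j\in[d]\) and \(\gamma_j(U)\ne0\), with \emph{label} \(F=F_{j,\gamma_j(U)}\);
  \item \(j=0\) and \(U\) is zero-sum, with label \(F=F_0\).
\end{itemize}
For each test, let \(H_{U,j}\) be the closure in \(N\) of the \(\rho\)-element set
\(B_U\setminus(F+f_j)\). Its part in \(N_0\) is the hyperplane cut out by the functional that
sends \(f_j\) to \(1\), each \(e_i\) to \(-u^i_j\), and the other basis vectors to \(0\). Hence
\begin{equation}\label{eq:test}
  H_{U,j}=\bigl(\Phi\setminus(F+f_j)\bigr)\cup\{x_{i,u}:i\in[d],\ u_j=u^i_j\}.
\end{equation}
Let \(\mathcal H\) be the set of these rank-\(\rho\) flats.

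We check the hypothesis of Lemma~\ref{lem:impose} for distinct \(H=H_{U,j}\) and
\(H'=H_{U',j'}\). The part of \(H\) in \(N_0\) determines \(j\) and the column
\((u^i_j)_{i\in[d]}\), and hence the label. If the labels differ, the two flats therefore differ
both in \(N_0\) and in \(C\). Intersecting them lowers the rank in each summand, so
\(\rank_N(H\cap H')\le\rho-2\).

If the labels agree, then \(j=j'\), and the two columns are distinct. They differ in at least
two positions: for \(j\ge1\) because their sums agree modulo \(q\), and for \(j=0\) because
\(U,U'\) are distinct zero-sum tuples. Thus \(H\cap H'\) misses two classes, both of which meet
\(H\). Only the elements of class \(i\) have a nonzero \(e_i\)-coordinate, so again
\(\rank_N(H\cap H')\le\rho-2\). Define \(M=N[\rho,\mathcal H]\).

\smallskip\noindent\textbf{The switches.}
Let \(U\) be zero-sum. By~\eqref{eq:test}, we have \(|B_U\cap H_{U',j}|\le\rho\), with equality
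only if \(U\) and \(U'\) have the same \(j\)th column. For a test \((U',j)\), this forces \(j=0\)
and \(U'=U\). Also, \(H_{U,0}=B_U\setminus(F_0+f_0)\), since \(u_0\) determines \(u\). Thus
\(H_{U,0}\) is the only \(\rho\)-subset of \(B_U\) that is dependent in \(M\), and \(M\) has rank
\(\rho\). Removing \(H_{U,0}\) from \(\mathcal H\) gives another matroid by
Lemma~\ref{lem:impose}, in which this set alone has changed its status. It is therefore a
switch that makes \(B_U\) uniform. Different zero-sum tuples give different switches.

\smallskip\noindent\textbf{No uniform set of \(M\) contains \(\Phi\).}
Such a set would contain exactly \(2d+1\le\rho\) elements of \(N_0\), and they would be
independent. Since they include \(f_0,\dots,f_d\), the other \(d\) lie in distinct classes. The
set would thus be some \(B_U\). But every \(U\) occurs in a test, which provides a dependent
\(\rho\)-subset of \(B_U\).
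\qed
\end{proof}

\subsection{One and two failures}\label{sec:one-two}

For smaller budgets we use linear matroids in characteristic two, and the switches are
circuit-hyperplanes. When \(k=1\), a uniform set is a spanning circuit.

\begin{lemma}\label{lem:one}
Let \(k=1\) and \(\rho=p+d+1\), where \(p,d\ge1\). There is a rank-\(\rho\) matroid \(M\) whose
ground set consists of a set \(\Phi\) of size \(d+2\) and \(p2^d\) further elements, with the
following properties. No uniform set of \(M\) contains \(\Phi\). There are \(2^{d(p-1)}\)
switches \(H\) such that some uniform set of \(M_H\) contains \(\Phi\).
\end{lemma}

\begin{proof}
Let \(\lambda:\mathbb F_2^d\to\mathbb F_{2^d}\) be an additive bijection. In a space over
\(\mathbb F_{2^d}\) with basis \(e_1,\dots,e_p,f_0,\dots,f_d\), take the vectors
\(f_0,\dots,f_d\) together with
\[
  g=\sum_{i=1}^pe_i+\sum_{j=1}^df_j,\qquad
  x_{i,u}=e_i+\lambda(u)f_0+\sum_{j=1}^du_jf_j\quad(i\in[p],\ u\in\mathbb F_2^d).
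\]
Let \(M\) be their matroid, and put \(\Phi=\{g,f_0,\dots,f_d\}\). Removing \(g\) from a uniform
set containing \(\Phi\) leaves a basis. Such a set therefore has the form
\(B_U=\Phi\cup\{x_{i,u^i}:i\in[p]\}\). With \(s=\sum_iu^i\), the unique dependency in \(B_U\) is
\[
  g=\sum_{i=1}^px_{i,u^i}+\lambda(s)f_0+\sum_{j=1}^d(1+s_j)f_j.
\]
If \(s\ne0\), it omits some \(f_j\) with \(j\ge1\). If \(s=0\), it omits exactly \(f_0\). Thus
\(B_U\) is never uniform.

For each of the \(2^{d(p-1)}\) tuples with \(s=0\), the set \(H=B_U-f_0\) is a circuit of rank
\(\rho-1\). It spans the kernel of the functional \(\psi\) with \(\psi(f_0)=1\),
\(\psi(e_i)=\lambda(u^i)\), and \(\psi(f_j)=0\) for \(j\ge1\). Since
\(\psi(x_{i,u})=\lambda(u+u^i)\), this kernel contains no other element of \(M\). Hence \(H\) is
a circuit-hyperplane. The other \(\rho\)-subsets of \(B_U\) are already bases, so \(B_U\) is
uniform in \(M_H\).
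\qed
\end{proof}

Two failures can test whether a list of field elements has a repetition. We use this to enforce
\(\Omega(r\log r)\) binary sum conditions.

\begin{lemma}\label{lem:two}
Let \(k=2\) and \(r\ge8\). Put \(h=\lfloor\log(r/2)\rfloor\), \(p=r+1-2^h\), and
\(q=2^{h(2^{h-1}-1)}\). There is a rank-\(r\) instance with \(pq+2^h+1\) elements and no feasible
set of cost at most \(p\), together with \(q^{p-1}\) switches, each of which creates such a set.
\end{lemma}

\begin{proof}
\textbf{The construction.}
Let \(J=\mathbb F_2^h\), let \(\mathbf 1\in J\) be the all-ones vector, and define the group
\[
  \Gamma=\bigl\{u\in J^J:u_{\mathbf 1}=0\text{ and }\supp(u_j)\subseteq\supp(j)
  \text{ for all }j\in J\bigr\}.
\]
It has order \(q\), and each \(u\in\Gamma\) has \(u_0=u_{\mathbf 1}=0\). Take a sufficiently
large field \(\mathbb F\) of characteristic two. Identify \(J\) with an additive subgroup of
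\(\mathbb F\), and fix an injective additive map \(\lambda:\Gamma\to\mathbb F\).

Give \(\mathbb F^{r+2}\) a basis consisting of \(e_1,\dots,e_p\) and
\(\Phi=\{f_*\}\cup\{f_j:j\in J\}\). The elements of \(\Phi\) are vulnerable and have cost zero.
The safe elements, each of cost one, are
\[
  x_{i,u}=e_i+\lambda(u)f_*+\sum_{j\in J}u_jf_j\qquad(i\in[p],\ u\in\Gamma).
\]
Let \(M\) be the rank-\(r\) matroid of these elements modulo the two relations
\[
  f_*+\sum_{j\in J}f_j=0,\qquad\sum_{i=1}^pe_i+\sum_{j\in J}jf_j=0.
\]

\smallskip\noindent\textbf{No feasible set has cost at most \(p\).}
Suppose that \(B\) is such a set. We may assume \(\Phi\subseteq B\). Two elements of \(\Phi\) may
fail, so \(|B|\ge r+2\). Hence \(B\) has exactly \(p\) safe elements, and deleting any two
elements of \(\Phi\) must leave a basis. If \(B\) contained \(x_{i,u}\) and \(x_{i,u'}\) with
\(u\ne u'\), their difference would be spanned by \(\Phi\setminus\{f_0,f_{\mathbf 1}\}\), which is
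impossible. Thus \(B=B_U=\Phi\cup\{x_{i,u^i}:i\in[p]\}\) for some tuple \(U\).

Put \(s=\sum_iu^i\), \(z_*=\lambda(s)\), and \(z_j=j+s_j\). The set \(B_U\) is a basis of
\(\mathbb F^{r+2}\), so its dependencies in \(M\) are the linear combinations of
\[
  f_*+\sum_{j\in J}f_j=0\qquad\text{and}\qquad
  \sum_{i=1}^px_{i,u^i}+z_*f_*+\sum_{j\in J}z_jf_j=0.
\]
For distinct \(a,a'\in J\cup\{*\}\), the set \(B_U\setminus\{f_a,f_{a'}\}\) is therefore
dependent exactly when \(z_a=z_{a'}\).

If \(s\ne0\), choose \(j\) of minimal support with \(s_j\ne0\). Since \(s\in\Gamma\), the support
of \(j'=j+s_j\) is a proper subset of that of \(j\). Hence \(s_{j'}=0\) and \(z_{j'}=j'=z_j\). If
\(s=0\), then \(z_*=z_0\). In both cases \(B_U\) is infeasible.

\smallskip\noindent\textbf{The switches.}
There are \(q^{p-1}\) tuples with \(s=0\). For each, \(z_*=z_0\) is the only repetition, and
\(H=B_U\setminus\{f_*,f_0\}\) is a circuit of rank \(r-1\). Define a functional by
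\(\psi(f_*)=\psi(f_0)=1\), \(\psi(e_i)=\lambda(u^i)\), and \(\psi(f_j)=0\) for
\(j\in J\setminus\{0\}\). It vanishes on both relations, and
\(\psi(x_{i,u})=\lambda(u+u^i)\). The elements in its kernel are thus exactly those of \(H\). So
\(H\) is a circuit-hyperplane, and \(B_U\) is feasible in \(M_H\).
\qed
\end{proof}

\subsection{Counting the queries}\label{sec:query-count}

\begin{proof}[of Theorem~\ref{thm:queries}]
\textbf{Choosing the parameters.}
Let \(r\) be large, and put \(\rho=\lfloor(r-1)/2\rfloor\). Let \(Q\) denote the number of
switches supplied by the relevant lemma.

For \(k\ge3\), use Lemma~\ref{lem:three}. Since \(\rho-2d\ge2d\) and \(k-1\ge2\), we have
\(\Lambda\ge\binom{2d+2}{2}>2d^2\). Hence \(q\ge\Lambda/(2d)\ge\sqrt{\Lambda/2}\). Moreover,
\(\Lambda\le T\), and \(\log\Lambda=\Omega(\log T)\) by~\eqref{eq:binomial}. Thus
\(Q=T^{\Omega(r^2)}\). For \(k=2\), Lemma~\ref{lem:two} gives
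\(Q=2^{\Omega(r^2\log r)}=T^{\Omega(r^2)}\). For \(k=1\), Lemma~\ref{lem:one} with
\(d=\lfloor(\rho-1)/2\rfloor\) gives \(Q=2^{\Omega(r^2)}\).

For \(k\ne2\), apply Lemma~\ref{lem:force} to \(M\) and to every \(M_H\), using the same cover of
\(\Phi\), and take unit costs and no safe elements. In all cases we obtain a base instance and
\(Q\) switched instances, of rank \(r\), on a common ground set of size at most \(T^{\Oh(r)}\).
Each switched instance has a feasible set of cost at most \(\theta\), and the base instance has
none. Here \(\theta=r+k\) for \(k\ne2\), and \(\theta=p\) for \(k=2\).

\smallskip\noindent\textbf{Distinguishing the instances.}
Say that a query \(I\) \emph{detects} a switch \(H\) if its answers in the base instance and in
the instance for \(H\) differ. This requires \(|I|\le r\) and \(H\subseteq I\), so one query
detects at most \(2^r\) switches.

Run the algorithm on the base instance and on the instance for \(H\) with the same random bits.
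The runs coincide unless \(H\) is detected. The algorithm outputs a set of cost at most
\(\theta\) with probability at most \(1/3\) in the first run and at least \(2/3\) in the second.
Hence its run on the base instance detects each switch with probability at least \(1/3\). The
expected number of queries in that run is at least \(Q/(3\cdot2^r)\), which gives the stated
bounds.
\qed
\end{proof}

\section{Large failure budgets: hardness under ETH}\label{sec:eth}

When \(k\ge32r\), a uniform set has room for \(\Omega(k)\) choices. We let each choice encode an
assignment to \(\Omega(r\log T)\) Boolean variables, and use Lemma~\ref{lem:impose} to forbid
inconsistent pairs of choices. The reduction works for every admissible pair \((r,k)\).

\begin{lemma}\label{lem:reduction}
There are constants \(c>0\) and \(k_0\) with the following property. Let \(r\ge3\) and
\(k\ge\max\{k_0,32r\}\). From a sparse formula with at most \(c\Psi\) clauses, one can construct
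a rank-\(r\) matroid that has a uniform set if and only if the formula is satisfiable. The number
of elements, the construction time, and the time to answer an independence query are all
\(T^{\Oh(r)}\).
\end{lemma}

\begin{proof}
\textbf{Parameters.}
Put
\[
  s=r-2,\quad d=\Bigl\lceil\frac s8\Bigr\rceil,\quad
  \nu=\Bigl\lfloor\frac{k}{2r}\Bigr\rfloor,\quad
  \ell=\Bigl\lfloor\frac{s\log\nu}{12}\Bigr\rfloor,\quad
  K=d\Bigl\lfloor\frac{k}{4d}\Bigr\rfloor.
\]
Then \(\nu\ge16\), \(k/8\le K\le k/4\), and
\begin{equation}\label{eq:parameters}
  2d-2\le s/4,\qquad 2d\le r-1\le2^s\le\nu^{s/4},\qquad\ell4^\ell\le8^\ell\le\nu^{s/4}.
\end{equation}
Since \(k<2r(\nu+1)\), the quantity \(s\log\nu\) tends to infinity with \(k\), uniformly in \(r\).
Choose \(k_0\) so that \(\ell\ge9\). By~\eqref{eq:binomial},
\[
  K\lfloor d\ell/9\rfloor=\Omega\bigl(kr^2\log(k/r)\bigr)=\Omega(\Psi).
\]
Choose \(c\) so that \(c\Psi\le K\lfloor d\ell/9\rfloor\).

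\smallskip\noindent\textbf{Grouping clauses and coloring variables.}
Distribute the clauses among \(K\) groups of at most \(d\ell/9\) clauses. Each group involves at
most \(d\ell/3\) variables. We color the variables with \(d\) colors so that each group involves
at most \(\ell\) variables of each color. This can be done greedily. An uncolored variable
occurs in at most three groups, and in each of them fewer than \(d/3\) colors have already been
used \(\ell\) times.

We encode an assignment to the variables of group \(a\) by a vector
\(u\in\{0,\dots,2^\ell-1\}^d\). The binary digits of \(u_j\) are the values of the variables of
color \(j\), padded with zeros.

\smallskip\noindent\textbf{The underlying linear matroid.}
Arrange the groups in \(K/d\) blocks of \(d\) groups. Each block has its own copy of
\(\mathbb Q^{2d}\), with a basis consisting of \(f_1,\dots,f_d\) and one vector \(e_a\) for each
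of its groups. The elements of the block are
\[
  g_j=f_j+\sum_{j'=1}^df_{j'}\quad(j\in[d])\qquad\text{and}\qquad
  x_{a,u}=e_a+\sum_{j=1}^du_jf_j,
\]
where \(a\) ranges over its groups and \(u\) over the assignments satisfying all clauses of group
\(a\). The vectors \(g_1,\dots,g_d\) form a basis of the span of \(f_1,\dots,f_d\). Let \(N\) be
the direct sum of the blocks and of the free matroid on a set \(C\) of size \(r+k-2K\).

\smallskip\noindent\textbf{Conflicts.}
Let \(a\ne a'\) be groups, let \(j\) be a color, and let \(\gamma,\gamma'\) encode assignments to
the color-\(j\) variables of \(a\) and \(a'\) that disagree on a shared variable. The associated
\emph{conflict} is the set
\[
  X=\{x_{a,u}:u_j=\gamma\}\cup\{x_{a',u}:u_j=\gamma'\}.
\]
The first part consists exactly of the elements in the \(d\)-dimensional space spanned by
\(e_a+\gamma f_j\) and the \(f_{j'}\) with \(j'\ne j\). No \(g_i\) lies in this space, since
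\(g_i\) has a nonzero \(f_j\)-coordinate and no \(e\)-coordinates. The second part has the same
description. If \(a,a'\) share a block, adding \(e_{a'}+\gamma'f_j\) to the first space gives a
space whose elements are exactly those of \(X\). In either case, \(X\) is a flat of \(N\) of rank
at most \(2d\). Two distinct conflicts therefore intersect in rank at most \(2d-1\).

A group involves at most \(d\ell/3\) variables, each shared with at most two other groups. It
thus takes part in at most \((2d\ell/3)4^\ell\) conflicts. By~\eqref{eq:parameters}, each
conflict intersects fewer than \(2d\ell4^\ell\le\nu^{s/2}\) others.

\smallskip\noindent\textbf{The imposed flats.}
A Hamming ball of radius \(2d-2\) in \([\nu]^s\) has at most \(2^s\nu^{2d-2}\le\nu^{s/2}\) points.
Greedy selection therefore gives at least \(\nu^{s/2}\) words at pairwise distance at least
\(2d-1\). Greedily assign one of these words to each conflict, so that intersecting conflicts
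receive different words.

Since \(|C|\ge k/2\ge s\nu\), we may regard \([s]\times[\nu]\) as a subset of \(C\). If conflict
\(X\) received the word \(v\), put
\[
  H_X=X\cup\{(i,v_i):i\in[s]\}.
\]
This is a flat of \(N\). Consider two distinct conflicts. If they are disjoint, then
\(\rank_N(H_X\cap H_{X'})\le s\). If they intersect, this rank is at most
\((2d-1)+(s-2d+1)=s\). Since \(s=r-2\), Lemma~\ref{lem:impose} gives a matroid
\(M=N[r,\mathcal H]\), where \(\mathcal H\) consists of all the flats \(H_X\). It has rank \(r\),
because any \(r\) elements of \(C\) form a basis.

\smallskip\noindent\textbf{A satisfying assignment gives a uniform set.}
Let \(B\) consist of \(C\), the elements \(g_j\) of all blocks, and, for each group \(a\), the
element \(x_{a,u}\) that encodes the restriction of the assignment. This is an independent set
of \(N\) with \(|C|+2K=r+k\) elements. It contains at most one element of each conflict, so
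\(|B\cap H_X|\le s+1<r\). Hence every \(r\)-subset of \(B\) is a basis of \(M\).

\smallskip\noindent\textbf{A uniform set gives a satisfying assignment.}
Let \(B\) be uniform. Its subsets of size at most \(r\) are independent in \(N\). As
\(2d+1\le r\), it contains at most \(2d\) elements of each block. Since \(|B|=|C|+2K\), it must
contain all of \(C\) and a basis of each copy of \(\mathbb Q^{2d}\). In particular, it contains
an element \(x_{a,u}\) for every group \(a\). Choose one for each group. If two of the chosen
assignments disagreed on a variable, their elements would lie in a common conflict \(X\). Then
\(|B\cap H_X|\ge s+2=r\), contrary to uniformity. The chosen assignments thus combine into one
that satisfies every clause.

\smallskip\noindent\textbf{Size and time.}
By~\eqref{eq:binomial}, \(2^\ell\le\nu^s\le(k/r)^r\le T\). Hence \(M\) has at most
\(K2^{d\ell}+r+k\le T^{\Oh(r)}\) elements, and there are \(T^{\Oh(1)}\) conflicts. All objects
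above can be listed in \(T^{\Oh(r)}\) time. A query is answered by Gaussian elimination and a
pass through \(\mathcal H\).
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:eth}]
Increase \(k_0\) so that \(3\le r(k)\le k/32\) for all \(k\ge k_0\). Given a sparse formula with
\(m\) clauses, take the least \(k\ge k_0\) with \(c\Psi(r(k),k)\ge m\). This \(k\) tends to
infinity with \(m\). Its minimality and the assumption \(r(k+1)=\Oh(r(k))\) give
\(\Psi(r(k),k)=\Oh(m)\).

Apply Lemma~\ref{lem:reduction} with \(r=r(k)\). The instance size, the construction time, and
the time per query are \(T^{\Oh(r)}=2^{\Oh(\Psi/k)}=2^{o(m)}\). An algorithm with running time
\(2^{o(\Psi)}n^{\Oh(1)}\) would therefore decide satisfiability in \(2^{o(m)}\) time,
contradicting ETH.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For \(r\ge3\) and \(k\ge2\), the optimal running-time exponent of minimum-cost fault-tolerant
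spanning in oracle matroids is \(\Theta\bigl(r(r+k)\log\binom{r+k}{k}\bigr)\). The upper bound
comes from limiting the total branching along a search path. When \(k=\Oh(r)\), the number of
oracle queries alone forces this exponent. For larger \(k\), fewer queries suffice, and it is
the computation that forces it, assuming ETH.

Two questions remain open. The first concerns a single failure: can one find a spanning circuit
of a rank-\(r\) oracle matroid, or more generally solve the case \(k=1\), in
\(2^{\Oh(r^2)}n^{\Oh(1)}\) time? The second concerns explicit linear representations, which our
lower bounds do not cover. Does a representation allow an exponent \(o((r+k)^3)\)?

\end{document}
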